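# The boundary Harnack principle for Dirichlet forms degenerate at the boundary: a sharp criterion for rough sets and measurable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric jump processes in an open set $D\subset\mathbb R^d$, $d\ge2$, whose jump kernels may vanish at $\partial D$. We assume only an interior corkscrew condition on $D$ and size bounds on the kernel and on the (possibly zero) killing potential. We give a necessary and sufficient condition for the scale-invariant boundary Harnack principle, and show that this principle implies Hölder continuity of ratios of harmonic functions. We also prove sharp two-sided estimates for harmonic functions and for the Green function, valid whether or not the principle holds. For the kernels of Kim, Song and Vondraček, the principle holds in every such set if $\beta_1\le\beta_2$. If $\beta_1>\beta_2$, $\alpha>1$ and there is no killing, it holds for the model kernel above nearly flat Lipschitz graphs and fails in thin wedges.

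## 1. Introduction

### 1.1. Setting

Let $d\ge2$ and $\alpha\in(0,2)$, and let $D\subsetneq\mathbb R^d$ be a nonempty open set. Write $\delta(x)=\operatorname{dist}(x,\partial D)$ and $D(x,r)=D\cap B(x,r)$. We make three assumptions.

**(D)** There are $\theta\in(0,1/4)$ and $R_0\in(0,\infty]$ such that $D(x,r)$ contains a ball of radius $2\theta r$ for all $x\in\overline D$ and $r<R_0$.

**(J)** $J$ is a symmetric Borel function on $D\times D$ with
$$J(x,y)\asymp |x-y|^{-d-\alpha}\,\Psi\Big(\frac{\delta(x)}{|x-y|},\frac{\delta(y)}{|x-y|}\Big).$$
Here $\Psi:(0,\infty)^2\to(0,1]$ is symmetric and nondecreasing in each variable. It satisfies $\Psi(s,t)=\Psi(s\wedge1,t\wedge1)$, $\Psi(1,1)=1$, and $\Psi(2s,t)\le2^N\Psi(s,t)$ for some $N$.

**(K)** $\kappa$ is a Borel function with $0\le\kappa\lesssim(\delta\wedge R_0)^{-\alpha}$.

Let $\mathcal F$ be the closure of $\mathrm{Lip}_c(D)$ under $\mathcal E+\|\cdot\|_2^2$, where
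$$\mathcal E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int uv\kappa\,dx .$$
Let $Y$ be the associated Hunt process and $\zeta$ its lifetime. Section 2 shows that $Y$ has a transition density outside a properly exceptional set $\mathcal N$. Pointwise statements refer to points outside $\mathcal N$. For Lipschitz $D$ one can take $\mathcal N=\emptyset$ [CKSV2, Section 4].

The **model case** is $\Psi\asymp\Psi_\beta$, where, with $s_-=s\wedge t\wedge1$ and $s_+=(s\vee t)\wedge 1$,
$$\Psi_\beta(s,t)=s_-^{\beta_1}s_+^{\beta_2}\log^{\beta_3}(1+s_+/s_-)\log^{\beta_4}(1+1/s_+).$$
Here $\beta_i\ge0$, with $\beta_1>0$ if $\beta_3>0$ and $\beta_2>0$ if $\beta_4>0$. We write $J_\beta^D$ for the right side of (J) with $\Psi_\beta$ in place of $\Psi$.

Let $\tau_U=\inf\{t\ge0:Y_t\notin U\}$. All functions vanish at the cemetery. A Borel function $u:D\to[0,\infty)$ is *regular harmonic* in $U$ if $u(x)=\mathbb E_xu(Y_{\tau_U})$ on $U$. A function that is harmonic in $D(\xi,R)$ and vanishes continuously on $\partial D\cap B(\xi,R)$ is regular harmonic in $D(\xi,r)$ for $r<R$ (Lemma 2).

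Put $R_*=c_*R_0$, where $c_*>0$ is small and depends only on the constants above. The scale-invariant boundary Harnack principle is the following statement.

**(BHP)** There are $a\in(0,1)$ and $C$ such that, for all $\xi\in\partial D$, $r<R_*$ and $u,v$ regular harmonic in $D(\xi,r)$,
$$u(x)v(y)\le C\,u(y)v(x),\qquad x,y\in D(\xi,ar).$$

### 1.2. Best previously known results

Kim, Song and Vondraček [KSV3] consider the half-space $\mathbb H=\{x_d>0\}$ with $\alpha\in(1,2)$, $\kappa=0$ and $J=\mathcal B(x,y)|x-y|^{-d-\alpha}$. They assume:

- (A1) $\mathcal B$ is symmetric;
- (A2) $|\mathcal B(x,x)-\mathcal B(x,y)|\lesssim(|x-y|/(x_d\wedge y_d))^{\vartheta}$ for some $\vartheta>\alpha-1$;
- (A3) $J\asymp J_\beta^{\mathbb H}$;
- (A4) $\mathcal B$ is invariant under dilations and horizontal translations.

They prove the boundary Harnack principle with decay rate $x_d^{\alpha-1}$, and sharp Green function estimates. Critical killing is treated in [KSV1, KSV2]. Heat kernel estimates, and Green function estimates in all dimensions, are in [CKSV1].

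The most general boundary Harnack result for decaying kernels that I know is due to Cho, Kim, Song and Vondraček [CKSV2]. It requires a $C^{1,1}$ set, a Hölder condition on $\mathcal B$ when $\alpha\ge1$, an approximation of $\mathcal B$ by half-space kernels, and exact asymptotics for $\kappa$. These hypotheses produce a decay rate $\delta^p$. In the model case the principle then holds if $p<\alpha+\beta_2$ and fails otherwise [KSV2, CKSV2].

The heat kernel estimates of [CKSV3] reach Lipschitz sets only for the conservative process. The paper [CKSV4] reaches $C^{1,\eta}$ sets for kernels that blow up at the boundary, again under regularity hypotheses on $\mathcal B$.

For nondegenerate kernels ($\Psi\equiv1$), rough sets are treated in [B, BKK1, BKK2, G], and measurable coefficients by Cao and Chen [CC]. The jump comparability and tail hypotheses of [CC] exclude the degenerate kernels considered here.

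### 1.3. New results

The role of $\delta^p$ is played by the probability of leaving a ball alive,
$$h(x,r)=\mathbb P_x(\tau_{D(x,r)}<\zeta).$$
It is nonincreasing in $r$. For $x\ne z$ in $D$ put
$$k_{x,z}(s)=s^\alpha h(x,s)\,\Psi\Big(\frac{\delta(x)+s}{|x-z|},\frac{\delta(z)}{|x-z|}\Big).$$

**Theorem 1.** Under (D), (J) and (K), the following are equivalent.

(i) (BHP) holds.

(ii) There is $C$ such that, whenever $r<R_*$ and $r\le|x-z|$,
$$\int_0^rk_{x,z}(s)\,\frac{ds}s\le C\,k_{x,z}(r).\tag{1.1}$$

(iii) There are $C,\gamma>0$ with the following property. Let $\xi\in\overline D$ and $r<R_*$, and let $u,v$ be regular harmonic in $D(\xi,r)$ and not a.e. zero. Then for $x,y\in D(\xi,r/2)$,
$$0<\frac{u(x)}{h(x,r)}\le C\frac{u(y)}{h(y,r)},\qquad 
\Big|\frac{u(x)}{v(x)}-\frac{u(y)}{v(y)}\Big|\le C\Big(\frac{|x-y|}r\Big)^\gamma\frac{u(x)}{v(x)} .$$

In the model case the criterion depends on one number. Let $p^*$ be the infimum of all $p\ge0$ for which there is $c>0$ with
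$$h(x,r)\ge c\,(s/r)^p\,h(x,s),\qquad x\in D,\ 0<s<r<R_* .$$
Call $\partial D$ *uniformly perfect* if, for all $\xi\in\partial D$ and $r<R_0$, some $\xi'\in\partial D$ satisfies $\theta r\le|\xi-\xi'|\le r$. Lipschitz sets have this property for suitable $\theta$ and $R_0$.

**Theorem 2.** In the model case:

(a) One always has $p^*<\alpha+\beta_1$.

(b) If $p^*<\alpha+\beta_2$, then (BHP) holds. In particular, **if $\beta_1\le\beta_2$, then (BHP) holds for every $D$, $J$ and $\kappa$ as above.**

(c) If $\partial D$ is uniformly perfect, then (BHP) holds if and only if $p^*<\alpha+\beta_2$.

The next theorem does not require (BHP). With $\ell=r+|x-z|$, put
$$K_{x,r}(z)=\ell^{-d-\alpha}\int_0^rs^{\alpha-1}h(x,s)\,\Psi\Big(\frac{\delta(x)+s}\ell,\frac{\delta(z)}\ell\Big)ds .$$

**Theorem 3.** Assume (D), (J) and (K).

(a) If $x\in D$, $r<R_*$ and $u$ is regular harmonic in $D(x,2r)$, then
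$$u(x)\asymp\int_DK_{x,r}(z)u(z)\,dz.$$

(b) Suppose that $R_0=\infty$, or that $D$ is bounded and $Y$ is transient. For $x\neq y$ let $\rho=|x-y|$ and $r=(\rho\wedge R_*)/4$. Then the Green function satisfies
$$G(x,y)\asymp\rho^{-d-\alpha}\int_0^r\!\!\int_0^r(st)^{\alpha-1}h(x,s)h(y,t)\,\Psi\Big(\frac{\delta(x)+s}\rho,\frac{\delta(y)+t}\rho\Big)ds\,dt .\tag{1.2}$$
If (BHP) holds, this reduces to $G(x,y)\asymp\rho^{\alpha-d}h(x,r)h(y,r)$. For bounded $D$, the constants also depend on the diameter and on the bottom of the spectrum.

Finally we return to the case studied in [KSV3].

**Theorem 4.** Let $\alpha\in(1,2)$ and $\kappa=0$.

(a) In $\mathbb H$, assume (A1), (A3) and (A4). Then $x_d^{\alpha-1}$ is regular harmonic in every bounded open set, $h(x,r)\asymp(1\wedge x_d/r)^{\alpha-1}$, and (BHP) holds. Hence, for $d\ge2$, both main theorems of [KSV3] hold without (A2). Moreover, for the harmonic functions $f$ considered there, $f(x)/x_d^{\alpha-1}$ is Hölder continuous up to the boundary.

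(b) There is $\varepsilon_0=\varepsilon_0(d,\alpha,\beta)>0$ such that (BHP) holds for $J_\beta^D$ whenever $D$ is the region above a graph with Lipschitz constant at most $\varepsilon_0$.

(c) If $\beta_1>\beta_2$, then (BHP) fails for $J_\beta^D$ in every sufficiently thin wedge. It also fails in $\mathbb H$ for some dilation-invariant $\mathcal B$ satisfying (A1)–(A3). In both cases it fails among bounded harmonic functions that vanish continuously on the relevant part of the boundary.

Thus, in the setting of [KSV3], assumptions (A1) and (A3) alone imply (BHP) **if and only if $\beta_1\le\beta_2$**. We do not compute $h$ explicitly in general. When $h(x,r)\asymp(1\wedge\delta(x)/r)^p$, Theorem 2 gives the known dichotomy.

**Method and credits.** The main new step is Lemma 6. It replaces barriers and the box method by a nonlocal Green identity and an energy estimate.

Several other ingredients are adapted from earlier work: chaining of fractional energies [Dy], De Giorgi iteration with tails [DKP], the test function for exit times [GHH], the factorized form of the principle [BKK1], the use of duality [BKK2], and oscillation reduction [B]. Theorem 4(c) uses Agmon-type weights. It is motivated by the behaviour of stable processes in narrow cones [BSS]. An angle-dependent failure for processes with a Brownian component appears in [CW].

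## 2. Preliminaries

In Sections 2–4, constants depend only on $d$, $\alpha$ and the constants in (D), (J), (K). All radii are *small*, meaning less than $cR_0$. The constant $c$ is decreased finitely many times, and $c_*$ is chosen last. The hypotheses are invariant under dilation, so we may rescale a radius to $1$.

### Weights

Put $\Phi(t)=\Psi(t,1)$. For $\xi\in\overline D$ let
$$W(\xi,r)=\{y\in D(\xi,r):\delta(y)>\theta r\}.$$
By (D), this set contains a ball of radius $\theta r$. With $\ell=r+|z-\xi|$, define
$$w_{\xi,r}(z)=\frac{r^\alpha}{\ell^{d+\alpha}}\Psi\Big(\frac{\delta(\xi)+r}\ell,\frac{\delta(z)}\ell\Big),\qquad\Lambda_{\xi,r}(u)=\int_Du\,w_{\xi,r}.$$
Let $m=d+2+2N$. Monotonicity and doubling of $\Psi$ give the following.

- **(W1)** $w_{\xi,r}\le r^{-d}$ and $\int w_{\xi,r}\lesssim1$. On $D(\xi,r)$ we have $w_{\xi,r}\asymp r^{-d}\Phi(\delta/r)$. If $r\asymp r'$ and $|\xi-\xi'|\lesssim r$, then $w_{\xi,r}\asymp w_{\xi',r'}$.
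- **(W2)** If $y\in D(\xi,r)$, $\varepsilon\le1$ and $|y-z|\ge\varepsilon r$, then $J(y,z)\lesssim\varepsilon^{-m}r^{-\alpha}w_{\xi,r}(z)$.
- **(W3)** If $y\in W(\xi,r)$, then $J(y,z)\gtrsim r^{-\alpha}w_{\xi,r}(z)$ for all $z\ne y$.

For (W2), use $\ell\le3|y-z|/\varepsilon$ and $\delta(y)\le\delta(\xi)+r$. For (W3), use $|y-z|\le\ell$ and $\delta(y)\gtrsim\delta(\xi)+r$.

There is $\nu>0$ such that
$$|\{z\in D(\xi,r):\delta(z)\le tr\}|\lesssim t^\nu r^d,\qquad 0<t\le1.\tag{2.1}$$
Indeed, by (D) there is an integer $L$ such that, when a small cube is split into $L^d$ equal closed cubes, one of them misses $\partial D$. Start from a cube of side $4r$ centred at $\xi$. At most $(L^d-1)^n$ cubes of generation $n$ meet $\partial D$, and (2.1) follows.

### A Nash inequality

**Lemma 1.** For $u\in\mathcal F\cap L^1$ and $r<R_0$,
$$\|u\|_2^2\lesssim r^\alpha\mathcal E(u,u)+r^{-d}\|u\|_1^2.$$

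*Proof.* Let $M_ru(x)$ be the mean of $u$ over $W(x,r)$. If $y\in W(x,r)$ and $z\in W(x,r/2)$, then $J(y,z)\gtrsim r^{-d-\alpha}$. By Jensen's inequality,
$$|M_ru(x)-M_{r/2}u(x)|^2\lesssim r^{\alpha-d}\int_{D(x,r)}\int_D(u(y)-u(z))^2J(y,z)\,dz\,dy .$$
Integrating in $x$ gives $\|M_ru-M_{r/2}u\|_2^2\lesssim r^\alpha\mathcal E(u,u)$. Since $M_su\to u$ a.e. as $s\to0$, summing the norms over dyadic scales gives $\|u-M_ru\|_2^2\lesssim r^\alpha\mathcal E(u,u)$. Young's inequality gives $\|M_ru\|_2^2\lesssim r^{-d}\|u\|_1^2$. ∎

Suppose that $u\in\mathcal F$ vanishes outside a ball of small radius. Taking $r^d$ to be a large multiple of $|\{u\ne0\}|$ gives
$$\|u\|_2^2\lesssim|\{u\ne0\}|^{\alpha/d}\,\mathcal E(u,u).\tag{2.2}$$
For general $u$, optimizing in $r$ gives
$$\|u\|_2^{2+2\alpha/d}\lesssim\big(\mathcal E(u,u)+R_0^{-\alpha}\|u\|_2^2\big)\|u\|_1^{2\alpha/d}.\tag{2.3}$$

By [CKS, Theorem 2.1], (2.3) implies that the semigroup satisfies $\|P_t\|_{1\to\infty}\lesssim t^{-d/\alpha}e^{t/R_0^\alpha}$. By [BBCK, Theorem 3.1], such a bound yields a symmetric transition density $p(t,x,y)$ that satisfies the Chapman–Kolmogorov equations outside a properly exceptional set $\mathcal N$. The Green function $G=\int_0^\infty p\,dt$ is then symmetric and excessive in each variable.

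### Standard potential theory

Write
$$H_Uf(x)=\mathbb E_xf(Y_{\tau_U}),\qquad G_Uf(x)=\mathbb E_x\int_0^{\tau_U}f(Y_t)\,dt,\qquad Jf(y)=\int J(y,z)f(z)\,dz .$$

Let $V$ be open. The relation $\mathbb E_x[u(Y_t);t<\tau_V]\to u(x)$ as $t\downarrow0$ holds on $V$ for bounded continuous functions, for excessive functions, and for $H_Uf$ and $G_Uf$ with $f\ge0$ and $U\supset V$. Since $Y$ has a density, *an inequality between such functions that holds a.e. in $V$ holds everywhere in $V$.* We use this without further comment.

Let $U\subset D$ be open and contained in a ball of small radius. Let $\mathcal F_U$ be the space of functions in $\mathcal F$ that vanish quasi-everywhere off $U$. By (2.2), the term containing $R_0$ in (2.3) can be dropped on $\mathcal F_U$. The killed semigroup therefore satisfies $P^U_tf\lesssim\|f\|_\infty\wedge t^{-d/\alpha}\|f\|_1$. Since $d>\alpha$,
$$\|G_Uf\|_\infty\lesssim\|f\|_\infty^{1-\alpha/d}\|f\|_1^{\alpha/d}.\tag{2.4}$$

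We use three standard facts [FOT, Sections 4.4–4.6 and 5.3].

- If $f\in L^2$, then $G_Uf\in\mathcal F_U$, and $\mathcal E(G_Uf,\varphi)=\int f\varphi$ for $\varphi\in\mathcal F_U$.
- If $f\in\mathcal F$ is bounded and continuous, then $H_Uf-f\in\mathcal F_U$, and $\mathcal E(H_Uf,\varphi)=0$ for $\varphi\in\mathcal F_U$.
- (Lévy system.) If $f\ge0$ vanishes on $\overline U$, then
$$H_Uf=G_U(Jf)\quad\text{on }U.\tag{2.5}$$

Multiplication by a bounded Lipschitz function $\eta$ preserves $\mathcal F$. Expanding the integrands gives, for $g,v\in\mathcal F$,
$$\mathcal E(\eta v,\eta v)=\mathcal E(v,\eta^2v)+\frac12\iint v(y)v(z)(\eta(y)-\eta(z))^2J,\tag{2.6}$$
$$\mathcal E(g,\eta v)-\mathcal E(v,\eta g)=\frac12\iint(\eta(y)-\eta(z))\big(g(y)v(z)-g(z)v(y)\big)J.\tag{2.7}$$

**Lemma 2.** Let $u\ge0$ be harmonic in $D(\xi,R)$, that is, regular harmonic in each relatively compact open subset. Suppose that $u$ vanishes continuously on $\partial D\cap B(\xi,R)$. Then $u$ is regular harmonic in $U=D(\xi,r)$ for $r<R$.

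*Proof.* Let $U_n=U\cap\{\delta>1/n\}$, so that $u=H_{U_n}u$. The event $\{\tau_{U_n}<\tau_U\}$ contributes at most $\sup_{U\setminus U_n}u$, which tends to $0$. On $\{\tau_U<\zeta\}$, the path up to time $\tau_U$ is relatively compact in $D$, so $\tau_{U_n}=\tau_U$ for large $n$. Monotone convergence finishes the proof. ∎

## 3. Local estimates

**Lemma 3.** Let $\xi\in\overline D$ and $u\in\mathcal F\cap L^\infty$. Suppose that $\mathcal E(u,\varphi)\le0$ for all $0\le\varphi\in\mathcal F_{D(\xi,r)}$. Then
$$\operatorname*{ess\,sup}_{D(\xi,r/2)}u_+\lesssim\Lambda_{\xi,r}(u_+),\qquad\mathcal E(\eta u_+,\eta u_+)\lesssim r^{d-\alpha}\Lambda_{\xi,r}(u_+)^2,$$
where $\eta$ is a Lipschitz cutoff equal to $1$ on $B(\xi,r/4)$.

*Proof.* Take $r=1$, and write $D_b=D(\xi,b)$ and $\Lambda=\Lambda_{\xi,1}(u_+)$. Let $0<a<b\le1$. Let $\eta$ be the radial piecewise linear cutoff that equals $1$ on $B(\xi,a)$ and $0$ off $B(\xi,(a+b)/2)$.

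For $k\ge0$ put $v=(u-k)_+$. The integrands in $\mathcal E(u\wedge k,\eta^2v)$ are nonnegative, so $\mathcal E(v,\eta^2v)\le\mathcal E(u,\eta^2v)\le0$. Apply (2.6), and use (W2) for pairs with one point outside $D_b$. This gives
$$\mathcal E(\eta v,\eta v)\lesssim(b-a)^{-m}\Big(\int_{D_b}v^2+\Lambda\int_{D_b}v\Big).\tag{3.1}$$

Let $S(b)=\operatorname{ess\,sup}_{D_b}u_+$. Fix $1/2\le a<b\le1$ and suppose that $S:=S(b)>\Lambda$. Put
$$k_j=\tfrac S2(1-2^{-j-1}),\qquad b_j=a+2^{-j}(b-a),\qquad\mu_j=|\{u>k_j\}\cap D_{b_j}| .$$
Apply (2.2) and (3.1) with level $k_j$ and radii $b_{j+1}<b_j$. We obtain
$$(k_{j+1}-k_j)^2\mu_{j+1}\lesssim\mu_j^{\alpha/d}\,2^{jm}(b-a)^{-m}S^2\mu_j .$$
Hence $\mu_{j+1}\lesssim2^{j(m+2)}(b-a)^{-m}\mu_j^{1+\alpha/d}$. It follows that $\mu_j\to0$, and so $S(a)\le S/2$, provided
$$\mu_0\le\mu:=c\,(b-a)^{md/\alpha}.$$

On $D_1\cap\{\delta>t\}$ we have $w_{\xi,1}\gtrsim t^N$ for $t\le1$. So (2.1) and Chebyshev's inequality give
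$$\mu_0\le Ct^\nu+Ct^{-N}\Lambda/S.$$
Choose $t$ with $Ct^\nu=\mu/2$. Then either $\mu_0\le\mu$, or $S\lesssim(b-a)^{-m'}\Lambda$ for a fixed exponent $m'$. In all cases,
$$S(a)\le\tfrac12S(b)+C(b-a)^{-m'}\Lambda .$$

Iterate this along the radii $1-\sigma^i/2$, where $\sigma<1$ and $2\sigma^{m'}>1$. Since $u$ is bounded, we get $S(1/2)\lesssim\Lambda$. The energy bound now follows from (3.1) with $k=0$, $a=1/4$ and $b=1/2$. ∎

Apply Lemma 3 to $H_{D(\xi,r)}f$ with $0\le f\in\mathrm{Lip}_c(D)$. At each point, both sides of the resulting inequality are integrals of $f$ against finite measures. The inequality therefore extends to all Borel $f\ge0$. Thus
$$\sup_{D(\xi,r/2)}u\lesssim\Lambda_{\xi,r}(u)\qquad\text{if $u$ is regular harmonic in }D(\xi,r).\tag{3.2}$$

**Lemma 4.** If $\rho\le\delta(y)/2$, then $G_{B(y,\rho)}1(y)\gtrsim\rho^\alpha$.

*Proof.* Take $\rho=1$ and let $e=G_{B(y,1)}1$. Fix a Lipschitz cutoff $0\le\varphi\le1$, supported in $B(y,1)$ and equal to $1$ on $B(y,1/2)$. Test the equation for $e$ with $\varphi^2/(e+\lambda)$, where $\lambda>0$. The inequality $(a-b)(s^2/a-t^2/b)\le(s-t)^2$, valid for $a,b>0$, gives
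$$\int\frac{\varphi^2}{e+\lambda}\le\mathcal E(\varphi,\varphi)\lesssim1 .$$
Put $u=\lambda\varphi^2-e$. Since $u_+\le2\lambda^2\varphi^2/(e+\lambda)$, we have $\int u_+\lesssim\lambda^2$.

For $0\le\psi\in\mathcal F_{B(y,1/4)}$,
$$\mathcal E(u,\psi)=\int\psi\,\big(\lambda J(1-\varphi^2)+\lambda\kappa-1\big)\le(C\lambda-1)\int\psi .$$
So Lemma 3 applies when $\lambda$ is small. It gives $\lambda-e\le C'\lambda^2$ on $B(y,1/8)$. Fix $\lambda$ so small that also $C'\lambda\le1/2$. ∎

Call $u\ge0$ *superharmonic* in $U$ if $u\ge H_Vu$ for every open $V\subset U$. Examples are regular harmonic functions, $G_Uf$ with $f\ge0$, and $1-H_U1$.

**Lemma 5.** If $u$ is superharmonic in $D(\xi,2r)$, then $u\gtrsim\Lambda_{\xi,r}(u)$ on $W(\xi,r)$.

*Proof.* Let $w=w_{\xi,r}$, $\rho=\theta r/8$ and $B_y=B(y,\rho)$. For $y\in W(\xi,r)$ we have $B_y=W(y,\rho)$. By (2.5), Lemma 4, (W3) and (W1),
$$u(y)\ge H_{B_y}u(y)\gtrsim\int_{D\setminus B_y}uw .\tag{3.3}$$
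The set $W'=W(\xi,r)\setminus B(y,2\rho)$ has measure $\gtrsim r^d$, and $B_{y'}\cap B_y=\emptyset$ for $y'\in W'$. Using (3.3) first at $y$ and then at points of $W'$, we get
$$u(y)\gtrsim\inf_{W'}u\gtrsim\int_{B_y}uw.$$
Add this to (3.3). ∎

## 4. The probability of leaving a ball alive

**Lemma 6.** Let $x\in D$ and $U=D(x,r)$. Then $h(x,r)\lesssim r^{-\alpha}G_U[\Phi(\delta/r)](x)$.

*Proof.* Take $r=1$. Let $f\ge0$ be bounded and vanish off $D(x,1/8)$. Let $\psi\in\mathrm{Lip}_c(D)$ with $0\le\psi\le1$. Put
$$g=G_Uf,\qquad v=H_U\psi,\qquad A=\int g\,\Phi(\delta).$$
Then $g,v\in\mathcal F\cap L^\infty$ and $0\le v\le1$. Since $g$ vanishes off $U$, we have $A\asymp\Lambda_{x,1}(g)$.

Let $0\le\eta\le1$ be a Lipschitz cutoff equal to $1$ on $B(x,1/2)$ and to $0$ off $B(x,5/8)$. Both $\eta v$ and $\eta g$ belong to $\mathcal F_U$. Hence $\mathcal E(g,\eta v)=\int fv$ and $\mathcal E(v,\eta g)=0$. By (2.7),
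$$\int fv=\frac12\iint(\eta(y)-\eta(z))\big(g(y)v(z)-g(z)v(y)\big)J(y,z)\,dy\,dz .\tag{4.1}$$

Let $\rho=1/100$. By (J), $\int_{|z-y|\ge\rho}J(y,z)\,dz\lesssim\Phi(\delta(y))$. So the pairs with $|y-z|\ge\rho$ contribute at most $CA$ to (4.1).

If $|y-z|<\rho$ and $\eta(y)\ne\eta(z)$, then $1/2-\rho<|y-x|<5/8+\rho$. Cover this part of $D$ by a bounded number of balls $B(\xi_i,\rho)$ centred in it. Each remaining pair then lies in some $Q_i\times Q_i$, where $Q_i=D(\xi_i,2\rho)$.

Since $D(\xi_i,8\rho)\subset U\setminus D(x,1/8)$, Lemma 3 applies there to both $g$ and $v$. Together with (W1), it gives
$$\sup_{Q_i}g\lesssim A,\qquad\iint_{Q_i\times Q_i}(g(y)-g(z))^2J\lesssim A^2,\qquad\iint_{Q_i\times Q_i}(v(y)-v(z))^2J\lesssim1 .$$
Also $\iint_{Q_i\times Q_i}(\eta(y)-\eta(z))^2J\lesssim1$. Write
$$g(y)v(z)-g(z)v(y)=(g(y)-g(z))v(z)+g(z)(v(z)-v(y)).$$
By the Cauchy–Schwarz inequality, these pairs also contribute at most $CA$.

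By symmetry of $G_U$, we have proved that $\int fv\lesssim\int f\,G_U[\Phi(\delta)]$. As $f$ is arbitrary, $v\lesssim G_U[\Phi(\delta)]$ on $D(x,1/8)$. Evaluate at $x$ and let $\psi\uparrow1$. ∎

**Lemma 7.** Let $x\in D$.

(a) $h(x,r)\asymp r^{-\alpha}G_{D(x,r)}[\Phi(\delta/r)](x)$.

(b) If $u$ is superharmonic in $D(x,r)$, then $u(x)\gtrsim h(x,r/2)\Lambda_{x,r}(u)$.

(c) $h(x,r/2)\asymp h(x,r)$, and $h(x,r)\asymp1$ if $r\le\delta(x)$. In particular $h>0$.

*Proof.* Put $E_s=W(x,2s/\theta)\setminus\overline{B(x,s)}$. Then $|E_s|\gtrsim s^d$. By (W3), (W1) and symmetry,
$$J(y,z)\gtrsim s^{-d-\alpha}\Phi(\delta(y)/s),\qquad y\in D(x,s),\ z\in E_s.$$
So (2.5) and Lemma 6 give
$$h(x,s)\ge H_{D(x,s)}1_{E_s}(x)\gtrsim s^{-\alpha}G_{D(x,s)}[\Phi(\delta/s)](x)\gtrsim h(x,s).\tag{4.2}$$
This proves (a).

For (b), take $s=\theta r/4$. By Lemma 5, $u\gtrsim\Lambda_{x,r}(u)$ on $E_s$. Now use $u(x)\ge H_{D(x,s)}u(x)$, then (4.2), and then $h(x,s)\ge h(x,r/2)$.

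For (c), let $u=H_{D(x,r)}1$. It equals $1$ on $E_r$, so $\Lambda_{x,r}(u)\gtrsim1$. Then (b) gives $h(x,r)\gtrsim h(x,r/2)$. If $r\le\delta(x)$, then $x\in W(x,r/2)$, and Lemma 5 gives $u(x)\gtrsim1$. ∎

**Lemma 8.** Let $F:(0,\infty)\to(0,\infty)$ be nondecreasing with $F(2t)\le2^NF(t)$. Then
$$G_{D(x,r)}[F(\delta)](x)\asymp\int_0^rs^{\alpha-1}h(x,s)F(\delta(x)+s)\,ds .$$

*Proof.* Let $U=D(x,r)$ and $r_j=2^{-j}r$. By Lemma 7(c), the right side is comparable to
$$\sum_{j\ge0}r_j^\alpha h(x,r_j)F(\delta(x)+r_j).$$

On $A_j=D(x,r_j)\setminus D(x,r_{j+1})$ we have $\delta\le\delta(x)+r_j$. The strong Markov property and (2.4) give
$$G_U1_{A_j}(x)\le h(x,r_{j+1})\|G_U1_{A_j}\|_\infty\lesssim r_j^\alpha h(x,r_j).$$
Summing proves the upper bound.

For the lower bound, choose a ball $B_j$ of radius $\theta r_j/8$ inside $W(x,r_j/2)\setminus B(x,\theta r_j/4)$. These balls have bounded overlap, and $\delta\gtrsim\delta(x)+r_j$ on $B_j$. By Lemma 4, $G_U1_{B_j}\gtrsim r_j^\alpha$ on the concentric ball of half the radius. Hence $\Lambda_{x,r_j}(G_U1_{B_j})\gtrsim r_j^\alpha$. Lemma 7(b) now gives $G_U1_{B_j}(x)\gtrsim r_j^\alpha h(x,r_j)$. Multiply by $F(\delta(x)+r_j)$ and sum. ∎

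Combining Lemmas 7(a) and 8 yields
$$\int_0^rs^{\alpha-1}h(x,s)\,\Phi\Big(\frac{\delta(x)+s}r\Big)ds\asymp r^\alpha h(x,r).\tag{4.3}$$

By Lemma 7(c), $K_{x,r/2}\asymp K_{x,r}$. Restricting the integral defining $K_{x,r}$ to $(r/2,r)$ gives the lower bound below, and (4.3) gives the upper bound:
$$h(x,r)w_{x,r}(z)\lesssim K_{x,r}(z)\lesssim h(x,r)\frac{r^\alpha}{(r+|x-z|)^{d+\alpha}}.\tag{4.4}$$
Finally, Lemma 8 with $F(t)=\Psi(t/\ell,\delta(z)/\ell)$ gives
$$G_{D(x,r)}[J(\cdot,z)](x)\asymp K_{x,r}(z),\qquad|z-x|\ge2r.\tag{4.5}$$

## 5. Proof of Theorem 3

**(a)** Let $V=D(x,r/2)$, and write
$$u(x)=H_V[u1_{D(x,r)}](x)+H_V[u1_{D\setminus D(x,r)}](x).$$
By (3.2), the first term is $\lesssim h(x,r)\Lambda_{x,r}(u)$. By Lemma 7(b), this quantity is itself $\lesssim u(x)$. The second term is given by (2.5) and (4.5). Therefore
$$u(x)\asymp h(x,r)\Lambda_{x,r}(u)+\int_{D\setminus D(x,r)}K_{x,r}u .\tag{5.1}$$
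By (4.4) and (3.2),
$$\int_{D(x,r)}K_{x,r}u\lesssim h(x,r)\Lambda_{x,r}(u)\lesssim\int_DK_{x,r}u .$$
This proves (a).

**(b)** If $D$ is bounded, then $P_t$ is compact, so transience makes the bottom of the spectrum positive. In both cases of the theorem we may therefore drop the term containing $R_0$ from (2.3). Thus (2.4) holds for $G=G_D$. Note also that $r\asymp\rho$.

Write $K=K_{x,r}$. Let $f\ge0$ be bounded with compact support in $D\setminus\overline{B(x,2r)}$. Then $Gf$ is regular harmonic in $D(x,2r)$. By (a) and symmetry,
$$Gf(x)\asymp\int K\,Gf=\int f\,GK .$$
So the excessive functions $G(x,\cdot)$ and $GK$ are comparable outside $\overline{B(x,2r)}$. With $V=D(y,r)$, we get
$$G(x,y)\asymp GK(y)=G_VK(y)+H_V[GK](y).$$

On $V$ we have $K\asymp F(\delta)$, where
$$F(t)=\rho^{-d-\alpha}\int_0^rs^{\alpha-1}h(x,s)\Psi\Big(\frac{\delta(x)+s}\rho,\frac t\rho\Big)ds .$$
By Lemma 8, $G_VK(y)$ is comparable to the right side of (1.2). Restricting to $s,t\in(r/2,r)$ shows that it is $\gtrsim r^{\alpha-d}h(x,r)h(y,r)$. On the other hand, (2.4) and (4.4) give
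$$H_V[GK](y)\le h(y,r)\|GK\|_\infty\lesssim r^{\alpha-d}h(x,r)h(y,r).$$
This proves (1.2).

If (1.1) holds, then $K\lesssim h(x,r)r^{-d}\Phi(\delta/r)$ on $V$. Lemma 7(a) then gives $G_VK(y)\lesssim r^{\alpha-d}h(x,r)h(y,r)$. The last assertion therefore follows from Theorem 1, whose proof does not use part (b). ∎

## 6. Proof of Theorem 1

For $r\le|x-z|$, the definitions give
$$K_{x,r}(z)\asymp|x-z|^{-d-\alpha}\int_0^rk_{x,z}(s)\frac{ds}s,\qquad h(x,r)w_{x,r}(z)\asymp|x-z|^{-d-\alpha}k_{x,z}(r).\tag{6.1}$$
We make three observations.

**(O1)** If $r\le\delta(x)$, then (1.1) holds, because $h(x,r)\asymp1$ and $\Psi$ is monotone.

**(O2)** We have $k_{x,z}(s)\asymp k_{x,z}(r)$ for $s\in[r/2,r]$. So it suffices to prove (1.1) for $r<(|x-z|\wedge R_*)/M$, with any fixed $M$.

**(O3)** Let $k>0$, and suppose that $I(r):=\int_0^rk(s)\,ds/s\le Ck(r)$ on an interval $(0,R)$. Then $I\le CrI'$ a.e. Hence $I(s)\le(s/r)^{1/C}I(r)$ for $s<r<R$.

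### (i) implies (ii)

By (O1) and (O2), we may assume that $\delta(x)<r$ and $8r/a<|x-z|\wedge R_*$. Choose $\xi\in\partial D$ with $|x-\xi|<r$, and put $U=D(\xi,3r/a)$. Then $D(x,r)\subset D(\xi,3r)$ and $U\subset D(x,4r/a)$.

Let $f\ge0$ be bounded and vanish on $D(x,8r/a)$. Put $u=H_Uf$ and $v=H_U1$, and fix $y\in W(x,r)$. We have four estimates:

- $u(x)\gtrsim\int K_{x,r}f$, by (2.5) and (4.5);
- $u(y)\lesssim\Lambda_{x,r}(f)$, by (2.5), (W2), (W1) and (2.4);
- $v(x)\le h(x,r)$;
- $v(y)\ge h(y,8r/a)\gtrsim1$, by Lemma 7(c).

So (BHP) gives $\int K_{x,r}f\lesssim h(x,r)\int w_{x,r}f$. Hence $K_{x,r}(z)\lesssim h(x,r)w_{x,r}(z)$ for a.e. $z$ with $|z-x|>8r/a$. Both sides change by at most a fixed factor on a sufficiently small ball around any $z\in D$. The inequality therefore holds for all such $z$. By (6.1), it is (1.1).

Note that only bounded functions were used in this argument.

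### (ii) implies (iii)

Let $x\in D(\xi,r/2)$. Apply (5.1) with radius $r/4$. By (6.1), (1.1), Lemma 7(c) and (W1),
$$u(x)\asymp h(x,r)\Lambda_{\xi,r}(u).\tag{6.2}$$
This proves the first assertion. It also gives a constant $C_1>1$ such that $\sup(u/v)\le C_1\inf(u/v)$ on $D(\xi,r/2)$, for all admissible $\xi,r,u,v$.

Now fix $x\in D(\xi,r/2)$. Let $\lambda\le1/12$, to be chosen later, and put
$$r_n=\lambda^nr/8,\qquad U_n=D(x,r_n),\qquad V_n=D(x,2r_{n+1}).$$
Let $f\in\{u,v\}$, $0\le j\le n$ and $y\in U_{n+1}$. Then $V_n\subset D(y,3r_{n+1})$, and $|z-y|\ge r_j/2\ge6r_{n+1}$ for $z\notin U_j$. We use (2.5) and (4.5), then (O3) and (6.1), and then Theorem 3(a):
$$\begin{aligned}H_{V_n}[f1_{D\setminus U_j}](y)&\lesssim\int_{D\setminus U_j}K_{y,3r_{n+1}}f\\&\lesssim\lambda^{\varepsilon(n+1-j)}\int K_{y,r_j/2}f\lesssim\lambda^{\varepsilon(n+1-j)}f(y).\end{aligned}\tag{6.3}$$
Here $\varepsilon>0$ and the implied constants do not depend on $\lambda$.

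Put $q=u/v$, $q_n=\inf_{U_n}q$ and $\omega_n=\operatorname{osc}_{U_n}q$. Put also $\omega_{-1}=\sup_{U_0}q$, which is at most $C_1q(x)$. On $V_n$,
$$u-q_nv=f_n+H_{V_n}[(u-q_nv)1_{D\setminus U_n}],\qquad f_n:=H_{V_n}[(u-q_nv)1_{U_n}].$$
The function $f_n$ is regular harmonic in $V_n$, and $0\le f_n\le\omega_nv$. Hence
$$\operatorname{osc}_{U_{n+1}}(f_n/v)\le(1-1/C_1)\omega_n.$$

For $1\le j\le n$, we have $|u-q_nv|\le\omega_{j-1}v$ on $U_{j-1}\setminus U_j$. Outside $U_0$, we have $|u-q_nv|\le u+\omega_{-1}v$. So (6.3) gives
$$\omega_{n+1}\le(1-1/C_1)\omega_n+C_2\sum_{j=0}^n\lambda^{\varepsilon(n+1-j)}\omega_{j-1}.$$
Let $\sigma=1-1/(2C_1)$. Choose $\lambda$ so small that $C_2\sum_{i\ge1}(\lambda^\varepsilon/\sigma)^i\le1/(2C_1)$. By induction, $\omega_n\le\sigma^n\omega_{-1}$.

This is the Hölder estimate for $y\in U_0$, with $\gamma=\log\sigma/\log\lambda$. For the other $y\in D(\xi,r/2)$, it follows from (6.2).

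Finally, (iii) clearly implies (i). ∎

## 7. Proof of Theorem 2

Let $b=0$ or $0<b<\beta_1\wedge\beta_2$. For $0<s\le s'\le2$ and all $t$,
$$(s/s')^{\beta_1+\beta_2+\beta_3}\lesssim\frac{\Psi_\beta(s,t)}{\Psi_\beta(s',t)}\lesssim(s/s')^b.\tag{7.1}$$
To see this, treat the ranges $s'\le t$ and $s\ge t$ separately. Use $\log(1+\lambda x)\le C_\epsilon\lambda^\epsilon\log(1+x)$ for $\lambda,x\ge1$. In particular, $\Psi_\beta$ is comparable to its nondecreasing envelope, which after normalization is admissible in (J).

We also use the following consequence of (O3). For $\gamma>0$,
$$\int_0^rs^{\gamma-1}h(x,s)\,ds\le Cr^\gamma h(x,r)\ \text{ for all $x$ and $r<R_*$}\quad\Longrightarrow\quad p^*<\gamma.\tag{7.2}$$
Indeed, let $I(r)$ denote the integral. Since $h$ is nonincreasing,
$$s^\gamma h(x,s)/\gamma\le I(s)\le(s/r)^{1/C}\,Cr^\gamma h(x,r).$$

**(a)** Since $\Phi(t)\gtrsim(t\wedge1)^{\beta_1}$, (4.3) gives the hypothesis of (7.2) with $\gamma=\alpha+\beta_1$.

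**(b)** By (a), we can choose $b$ as in (7.1) and $p$ with $p^*<p<\alpha+b$. By (O1), we may assume $\delta(x)<r\le|x-z|$. For $s<r$, the definition of $p^*$ and Lemma 7(c) give
$$h(x,s)\lesssim\Big(\frac r{\delta(x)+s}\Big)^ph(x,r).$$
Therefore
$$\frac{k_{x,z}(s)}{k_{x,z}(r)}\lesssim\Big(\frac sr\Big)^\alpha\Big(\frac{\delta(x)+s}r\Big)^{b-p}\lesssim\Big(\frac sr\Big)^{\alpha\wedge(\alpha+b-p)}.$$
The last exponent is positive, so (1.1) holds.

**(c)** Assume (1.1), and let $\delta(x)<r<R_*$. By uniform perfectness, there is $\xi'\in\partial D$ with $2r<|x-\xi'|<4r/\theta$. For each $\sigma>0$,
$$\lim_{t\downarrow0}\frac{\Psi_\beta(\sigma,t)}{\Psi_\beta(1,t)}\ge(\sigma\wedge1)^{\beta_2}.$$
Divide (1.1) by $\Psi(1,\delta(z)/|x-z|)$ and let $z\to\xi'$. Fatou's lemma gives
$$\int_0^rs^{\alpha-1}(s/r)^{\beta_2}h(x,s)\,ds\lesssim r^\alpha h(x,r).$$
For $r\le\delta(x)$, the same inequality follows from Lemma 7(c). By (7.2), $p^*<\alpha+\beta_2$. The converse is (b). ∎

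## 8. Proof of Theorem 4

In this section $\alpha\in(1,2)$, $\kappa=0$ and $R_0=\infty$. For $v\in\mathbb R^d$ with $v_d>-1$, put $T_vx=x+x_dv$. This map multiplies both $x_d$ and Lebesgue measure by $1+v_d$.

### Part (a)

Let $V(x)=x_d^{\alpha-1}$ and $\varphi\in\mathrm{Lip}_c(\mathbb H)$. The integral defining $\mathcal E(V,\varphi)$ converges absolutely. Substitute $y=T_vx$ and use (A4). With $e_d=(0,\dots,0,1)$,
$$2\mathcal E(V,\varphi)=\int_{v_d>-1}\big(1-(1+v_d)^{\alpha-1}\big)J(e_d,e_d+v)\int_{\mathbb H}\big(\varphi(x)-\varphi(T_vx)\big)\frac{dx}{x_d}\,dv .$$
The inner integral vanishes, because $T_v$ preserves the measure $dx/x_d$. So $\mathcal E(V,\varphi)=0$.

Let $\eta_R(x)=(2-|x|/R)_+\wedge1$. By homogeneity, and because $\alpha>1$,
$$\int_0^{3R}\!\!\int_0^{3R}\frac{(s^{\alpha-1}-t^{\alpha-1})^2}{|s-t|^{1+\alpha}}\,ds\,dt=C\int_0^{3R}s^{\alpha-2}\,ds<\infty .$$
Hence the functions $\eta_R(V-1/n)_+\in\mathrm{Lip}_c(\mathbb H)$ have bounded energies, and so $\eta_RV\in\mathcal F$.

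Let $U\subset\mathbb H\cap B(0,R/2)$ be open. For $\varphi\in\mathrm{Lip}_c(U)$, and by density for $\varphi\in\mathcal F_U$,
$$\mathcal E(\eta_RV,\varphi)=\int\varphi f_R,\qquad f_R=J[(1-\eta_R)V].$$
On $U$ we have $0\le f_R\lesssim1/R$ and $V=H_U(\eta_RV)+G_Uf_R$. Letting $R\to\infty$ shows that $V$ is regular harmonic in every bounded $U$.

Theorem 3(a) and (4.4) now give $V(x)\asymp h(x,r)(x_d+r)^{\alpha-1}$. This is the stated estimate for $h$, and it shows that $p^*=\alpha-1<\alpha+\beta_2$. The remaining claims follow from Lemma 2, Theorem 2(b), Theorem 1(iii) with $v=V$, and Theorem 3(b). ∎

### Part (b)

Let $D=\{x_d>\phi(\tilde x)\}$, where $\phi$ has Lipschitz constant $\varepsilon\le1/2$. The map $x\mapsto(\tilde x,x_d-\phi(\tilde x))$ preserves measure and changes distances by factors $1+O(\varepsilon)$. The function $\log\Psi_\beta$ is Lipschitz in $(\log s,\log t)$. So the image process on $\mathbb H$ has a kernel $J$ with
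$$|J/J_\beta^{\mathbb H}-1|\le C\varepsilon.\tag{8.1}$$
Since (BHP) is invariant under bi-Lipschitz maps, it suffices to treat this kernel. A superscript $0$ will refer to $J_\beta^{\mathbb H}$.

Fix $x\in\mathbb H$ and $L\ge2$. Put
$$U=\mathbb H\cap B(x,L),\qquad f=L^{-\alpha}\Phi(\delta/L)1_U,\qquad u=G_Uf,\qquad u^0=G^0_Uf .$$
By Lemma 7(a), $u(x)\asymp h(x,L)$. By the same lemma and part (a),
$$u^0(y)\gtrsim h^0(y,L/2)\gtrsim L^{1-\alpha},\qquad y\in W(x,1).$$
These constants do not depend on $L$ or $\varepsilon$.

We have $\mathcal E(u-u^0,u-u^0)=(\mathcal E^0-\mathcal E)(u^0,u-u^0)$. By (8.1) and (2.2), this gives $\|u-u^0\|_2\le C(L)\varepsilon$. So $\Lambda_{x,1}(u)\gtrsim L^{1-\alpha}$ once $\varepsilon\le\varepsilon(L)$. Lemma 7(b) then gives
$$h(x,L)\ge c_1L^{1-\alpha}h(x,1),$$
with $c_1$ independent of $L$.

Fix $L$ with $c_1L^{1/2}\ge1$. Since (8.1) is preserved by dilations, we get $h(x,Lr)\ge L^{1/2-\alpha}h(x,r)$ for all $x$ and $r$. Thus $p^*\le\alpha-1/2$, and Theorem 2(b) applies. ∎

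### Part (c)

For $0<\varepsilon<1$, let $D$ be the wedge
$$D=\{x:(x_1,x_d)=\varrho(\cos\phi,\sin\phi),\ \varrho>0,\ 0<\phi<\varepsilon\}.$$
We treat every kernel $J\asymp J_\beta^D$ such that
$$J\le J_\beta^D,\qquad J(x,y)=J_\beta^D(x,y)\ \text{ if }|x-y|\ge\tfrac14(\delta(x)\wedge\delta(y)).\tag{8.2}$$

**Step 1: a Hardy inequality, uniform in $\varepsilon$.** Let $D^-=\{0<x_d<x_1\tan(\varepsilon/2)\}$ be the lower half of the wedge. On it, $\delta(x)=x_d$. Let $\|\cdot\|$ be the norm of $L^2(D^-,x_d^{-\alpha}dx)$.

For $v\in B(-e_d/2,1/4)$ we have $T_vD^-\subset D^-$. A change of variables gives
$$\|u\circ T_v\|\le(3/4)^{(\alpha-1)/2}\|u\|.$$
Since $\alpha>1$, it follows that $\|u\|\lesssim\|u-u\circ T_v\|$ for $u\in\mathrm{Lip}_c(D)$.

Square this inequality, average over $v$, and substitute $y=T_vx$. By (8.2), $J(x,T_vx)\gtrsim x_d^{-d-\alpha}$. So $\|u\|^2\lesssim\mathcal E(u,u)$. The other half of the wedge is treated by reflection. Since $\delta(x)\le\varepsilon|x|$, we obtain by density
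$$\mathcal E(u,u)\ge c_1\int u^2\delta^{-\alpha}\ge c_1\varepsilon^{-\alpha}\int u^2|x|^{-\alpha},\qquad u\in\mathcal F,\tag{8.3}$$
with $c_1$ independent of $\varepsilon$.

**Step 2: $p^*\ge\alpha+\beta_2$ for small $\varepsilon$.** Fix $b\in(\beta_2,\beta_1)$, and put
$$q=\alpha+\beta_2,\qquad\gamma=q+\frac{d-\alpha}2,\qquad\psi_n(x)=(|x|\vee n^{-1})^{-\gamma}.$$
Write $t=(|x|\wedge|y|)/(|x|\vee|y|)$. Since $\delta(x)\le|x|$ and $b<\beta_1$, we have $J(x,y)\le Ct^b|x-y|^{-d-\alpha}$, with $C$ independent of $\varepsilon$. Hence
$$\frac{(\psi_n(x)-\psi_n(y))^2}{\psi_n(x)\psi_n(y)}J(x,y)\le\Gamma(x,y):=C\,\frac{(t^{-\gamma/2}-t^{\gamma/2})^2\,t^b}{|x-y|^{d+\alpha}} .$$
By homogeneity and rotation invariance,
$$\int_{\mathbb R^d}\Gamma(x,y)\Big(\frac{|x|}{|y|}\Big)^{(d-\alpha)/2}dy=C_2|x|^{-\alpha}.$$
The integral converges at $y=x$ because $\alpha<2$. It converges at $0$ and at $\infty$ because $\gamma<b+(d+\alpha)/2$, which is the inequality $\beta_2<b$.

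Now use $2g(x)g(y)\le\lambda g(x)^2+\lambda^{-1}g(y)^2$ with $\lambda=(|x|/|y|)^{(d-\alpha)/2}$. By symmetry of $\Gamma$,
$$\iint g(x)g(y)\Gamma(x,y)\,dx\,dy\le C_2\int g^2|x|^{-\alpha},\qquad g\ge0.\tag{8.4}$$

Let $f=1_{D(0,2)\setminus D(0,1)}$ and $u=G_{D(0,2)}f$. Apply (2.6) with $\eta=\psi_n$, and then (8.3) and (8.4) with $g=\psi_nu$. This gives
$$(c_1\varepsilon^{-\alpha}-C_2)\int\psi_n^2u^2|x|^{-\alpha}\le\mathcal E(u,\psi_n^2u)=\int f\psi_n^2u\le\int fu<\infty .$$
Fix any $\varepsilon$ with $c_1\varepsilon^{-\alpha}>C_2$. From now on, constants may depend on $\varepsilon$ and $J$. Letting $n\to\infty$ gives
$$\int u^2|x|^{-2q-d}\,dx<\infty .$$

By Lemma 7(b) and (W1), $u(x)\gtrsim h(x,1)$ on $D(0,1)$. If $p^*<q$, then $h(x,1)\gtrsim\delta(x)^q$ there. But $\int_{D(0,1)}\delta^{2q}|x|^{-2q-d}\,dx=\infty$ by homogeneity, which is a contradiction.

So $p^*\ge\alpha+\beta_2$, and (BHP) fails by Theorem 2(c). As noted in Section 6, it then fails among bounded functions.

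**Step 3: bounded regular harmonic functions vanish continuously.** Let $y\in D$, $r=8\delta(y)$ and $v=H_{D(y,r)}1$. Apply the energy bound of Lemma 3 and (8.3) to $H_{D(y,r)}\psi$, and let $\psi\uparrow1$ in $\mathrm{Lip}_c(D)$. This gives
$$\int_{D(y,r/4)}v^2\delta^{-\alpha}\lesssim r^{d-\alpha}.$$

For small $t$, the layer $D(y,r/4)\cap\{tr/2<\delta<tr\}$ has measure $\gtrsim tr^d$. The mean of $v^2$ on this layer is therefore $\lesssim t^{\alpha-1}$. Fixing $t$ small gives $\Lambda_{y,r}(1-v)\gtrsim1$. By Lemma 5, there is $c>0$ with
$$h(y,8\delta(y))\le1-c .$$

Put $\chi(t)=\sup\{h(y,R):\delta(y)\le tR\}$. Let $L\ge16$ and $Lt\le1/2$. By (2.4) and (2.5), the process exits $D(y,8\delta(y))$ to a point at distance at least $L\delta(y)$ from $y$ with probability at most $CL^{-\alpha}$. The strong Markov property gives
$$\chi(t)\le CL^{-\alpha}+(1-c)\chi(4Lt).$$
Let $t\to0$ and then $L\to\infty$. We get $\chi(0+)=0$. If $u$ is bounded and regular harmonic in $D(y,R)$, then $u(y)\le\|u\|_\infty h(y,R)$. This proves the claim.

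**Step 4: transfer to the half-space.** Let $T:D\to\mathbb H$ multiply the angle $\phi$ by $\pi/\varepsilon$, keeping $\varrho$ and the other coordinates fixed. This map is bi-Lipschitz, commutes with dilations, and has constant Jacobian.

Choose the kernel in (8.2) with
$$J(x,y)=c_0|Tx-Ty|^{-d-\alpha}\qquad\text{for }|x-y|<\tfrac14(\delta(x)\wedge\delta(y)),$$
where $c_0>0$ is small enough that $J\le J^D_\beta$.

The process $T(Y)$ is symmetric with respect to Lebesgue measure and has no killing potential. Write its kernel as $\mathcal B(x,y)|x-y|^{-d-\alpha}$. Then $\mathcal B$ satisfies (A1) and (A3) and is dilation invariant. It is bounded, and it is constant on $\{|x-y|<c(x_d\wedge y_d)\}$ for some $c>0$, so (A2) holds. The failure of (BHP) and the conclusion of Step 3 carry over under $T$. ∎

## References

[B] K. Bogdan, The boundary Harnack principle for the fractional Laplacian, *Studia Math.* 123 (1997).

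[BBCK] M. Barlow, R. Bass, Z.-Q. Chen, M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, *Trans. Amer. Math. Soc.* 361 (2009).

[BKK1] K. Bogdan, T. Kulczycki, M. Kwaśnicki, Estimates and structure of α-harmonic functions, *Probab. Theory Related Fields* 140 (2008).

[BKK2] K. Bogdan, T. Kumagai, M. Kwaśnicki, Boundary Harnack inequality for Markov processes with jumps, *Trans. Amer. Math. Soc.* 367 (2015).

[BSS] K. Bogdan, B. Siudeja, A. Stós, Martin kernel for fractional Laplacian in narrow cones, arXiv:1403.6581.

[CC] S. Cao, Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2410.20719.

[CKS] E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).

[CKSV1] S. Cho, P. Kim, R. Song, Z. Vondraček, Heat kernel estimates for Dirichlet forms degenerate at the boundary, arXiv:2211.08606.

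[CKSV2] S. Cho, P. Kim, R. Song, Z. Vondraček, Markov processes with jump kernels decaying at the boundary, arXiv:2403.00480.

[CKSV3] S. Cho, P. Kim, R. Song, Z. Vondraček, Heat kernel estimates for Markov processes in bounded sets with jump kernels decaying at the boundary, arXiv:2512.12991.

[CKSV4] S. Cho, P. Kim, R. Song, Z. Vondraček, Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets, arXiv:2611.25564.

[CW] Z.-Q. Chen, J.-M. Wang, Boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2312.02455.

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, Local behavior of fractional $p$-minimizers, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016).

[Dy] B. Dyda, On comparability of integral forms, *J. Math. Anal. Appl.* 318 (2006).

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

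[G] Q. Guan, Boundary Harnack inequalities for regional fractional Laplacian, arXiv:0705.1614.

[GHH] A. Grigor'yan, E. Hu, J. Hu, Two-sided estimates of heat kernels of jump type Dirichlet forms, *Adv. Math.* 330 (2018).

[KSV1] P. Kim, R. Song, Z. Vondraček, On potential theory of Markov processes with jump kernels decaying at the boundary, arXiv:1910.10961.

[KSV2] P. Kim, R. Song, Z. Vondraček, Sharp two-sided Green function estimates for Dirichlet forms degenerate at the boundary, arXiv:2011.00234.

[KSV3] P. Kim, R. Song, Z. Vondraček, Potential theory of Dirichlet forms degenerate at the boundary: the case of no killing potential, *Math. Ann.* 388 (2024).
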